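\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, tikz-cd, hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\EF}{\widetilde{E}\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mpi}{\underline{\pi}}
\newcommand{\SliceSS}{\textup{SliceSS}}
\DeclareMathOperator{\im}{im}

\title[A short proof of the slice stratification]{A short proof of the stratification of the equivariant slice filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Meier, Shi, and Zeng that the slice spectral sequence of a $G$-spectrum is stratified by its localizations at the order families. The proof combines a dimension count on slice cells with the classical description of the $\E_r$-page as the image of a map of homotopy groups. It treats all pages and all inclusions of families at once. It needs no induction on pages, no chain of intermediate families, and no geometric fixed points.
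\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The slice spectral sequence first appeared, for the group $C_2$, in Dugger's study of Real $K$-theory \cite{Dugger}. Hill, Hopkins, and Ravenel constructed it for all finite groups and used it to solve the Kervaire invariant one problem \cite{HHR}. It has since become a standard way to compute fixed points of Lubin--Tate theories.

In the $C_4$-equivariant computations at heights $2$ and $4$ \cite{HHRKH, HSWX}, the differentials above the line of slope $1$ follow a different pattern from those below it. Meier, Shi, and Zeng \cite{MSZ} showed that such a division occurs for every finite group and every $G$-spectrum, with one dividing line for each order of a subgroup. Their theorem underlies the transchromatic isomorphisms of \cite{MSZTrans}. The purpose of this paper is to give a simpler proof of it.

\begin{thmx}[Stratification, {\cite[Theorem~A]{MSZ}}]\label{thm:A}
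Let $G$ be a finite group, let $X$ be a $G$-spectrum, and write $\FF_{\leq h}$ for the family of subgroups of order at most $h$. These families give a tower of spectral sequences
\[\EF_{\leq 0} \wedge \SliceSS(X) \longrightarrow \EF_{\leq 1} \wedge \SliceSS(X) \longrightarrow \cdots \longrightarrow \EF_{\leq |G|} \wedge \SliceSS(X)\]
whose first term is $\SliceSS(X)$ and whose last term is zero. For every $0 \leq h \leq |G|$ and $V \in RO(G)$, the composite
\[\varphi_h \colon \SliceSS(X) \longrightarrow \EF_{\leq h} \wedge \SliceSS(X)\]
is an isomorphism of spectral sequences on or above a line of slope $(h-1)$, in the part $t-s \geq 0$ of the $(V+t-s,s)$-graded page.
\end{thmx}

Here $\EF \wedge \SliceSS(X)$ is the localized slice spectral sequence of \cite{MSZLoc, MSZ}, associated to the smash product of $\EF$ with the slice tower of $X$. The word ``isomorphism'' has the same meaning as in \cite{MSZ}: the $\E_2$-terms agree above the line, the map is onto along the line, and the nonzero differentials that start on or above the line correspond (Definition~\ref{df:iso}). The lines we obtain are those of \cite{MSZ} (Theorem~\ref{thm:recovery}).

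\subsection{The comparison of pages}
We deduce Theorem~\ref{thm:A} from a statement about each page separately. For families $\FF \subsetneq \FF'$ and $V \in RO(G)$, put
\[\beta(m) = \max_{H \in \FF' \setminus \FF} \bigl( (|H|-1)m + |V^H| \cdot |H| - |V| \bigr).\]

\begin{thmx}[Comparison of pages, Proposition~\ref{prop:pages}]\label{thm:B}
For every $r \geq 2$, the map
\[\varphi \colon \EF \wedge \SliceSS(X) \longrightarrow \EF' \wedge \SliceSS(X)\]
on the $\E_r$-page in degree $(V+m,s)$ is surjective if $s \geq \beta(m-1)$, and injective if $s \geq \beta(m)+r-1$.
\end{thmx}

The argument is as follows. Each $\E_r$-term is a quotient of a homotopy group of one section of the localized tower, and a subobject of a homotopy group of another. So it suffices to check that $\varphi$ is surjective on the first group and injective on the second. Both checks reduce to one vanishing statement for the fiber of $\EF \to \EF'$, which we prove by counting dimensions on a slice cell.

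The injectivity bound rises by one with each page, and so does the target of a differential. Hence, if a differential starts on or above the graph of $\beta$, then $\varphi$ is surjective at its source and injective at its target. Theorem~\ref{thm:A} follows at once.

\subsection{Earlier work}
The proof in \cite{MSZ} has three stages. The first compares $\E_2$-pages when $\FF' \setminus \FF$ is a single conjugacy class. It uses the theorem of Hill and Yarnall on slice connectivity \cite[Theorem~2.5]{HY}, together with the detection of connectivity by geometric fixed points. The second is a simultaneous induction on $r$ for two statements about differentials, in which each step must rule out shorter differentials. The third joins $\FF$ to $\FF'$ by a chain of families. Duan, Li, and Shi use a similar induction on $r$ in \cite[Theorem~3.3]{DLS}, which extends Ullman's comparison of the slice and homotopy fixed point spectral sequences \cite{UllmanThesis}.

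We keep from \cite{MSZ} the tower and the idea of studying the fiber of $\varphi$. Our two ingredients are also well known. The count of fixed points of slice cells is of the kind made in \cite[Section~4]{HHR}, and Lemma~\ref{lem:vanishing} could alternatively be derived from \cite{HY}. The description of $\E_r$ as an image is due to Cartan and Eilenberg \cite[Chapter~XV]{CE}. What we add is the observation that applying the vanishing statement to sections of the tower, and not only to single slices, removes the induction on pages. The chain of families is unnecessary because the dimension count treats all subgroups together.

Two recent papers also study the slice spectral sequence through its underlying filtration. Carrick \cite{Carrick} expresses slice connectivity through linear $t$-structures on filtered spectra. Wu \cite{Wu} uses the homotopy groups of the cofibers of powers of $\tau$, which are the sections of the tower, to construct slice differentials. We do not need either formalism.

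\subsection{Organization of the paper}
In Section~\ref{sec:comparison}, we prove Theorem~\ref{thm:B} and recover the Comparison Theorem of \cite{MSZ}. In Section~\ref{sec:stratification}, we deduce the Slice Recovery Theorem and Theorem~\ref{thm:A}. We then reprove the Positive Cone Theorem of \cite{MSZ}, which is not needed for Theorem~\ref{thm:A} but locates the region being stratified when $X$ is connective. Section~\ref{sec:cyclic} spells out the result for cyclic $p$-groups.

\subsection*{Notations and conventions}
\begin{enumerate}
\item Throughout, $G$ is a finite group and $X$ is an arbitrary genuine $G$-spectrum. We use the regular slice filtration \cite{Ullman}.
\item We write $\rho_K$ for the real regular representation of $K$, and $|V|$ for the dimension of a virtual representation $V$.
\item Homotopy groups $\Mpi_\star$ and the terms of all spectral sequences are Mackey functors. Statements about elements apply at each level $G/J$.
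\item On the $(V+t-s,s)$-graded page, we abbreviate $m = t-s$. We write $\E_r(m,s)$ for the term in degree $(V+m,s)$, so that $d_r$ maps $\E_r(m,s)$ to $\E_r(m-1,s+r)$.
\item For a nonempty set $S$ of subgroups, $\tau_V(S) = \max_{H \in S} (|V^H| \cdot |H| - |V|)$.
\end{enumerate}

\section{Comparing localized slice spectral sequences}\label{sec:comparison}

We begin by recalling the construction of the slice tower \cite[Section~4.2]{HHR}, \cite{Ullman}. A \emph{slice cell} of dimension $k|K|$ is a $G$-spectrum $G_+ \wedge_K S^{k\rho_K}$, where $K \subset G$ and $k \in \mathbb{Z}$. The $G$-spectra that are \emph{slice $\geq n$} form the smallest class that contains the slice cells of dimension $\geq n$ and is closed under equivalences, homotopy colimits, and extensions. The functor $P^{n-1}$ is the nullification of this class, and the fiber $P_nX$ of $X \to P^{n-1}X$ is slice $\geq n$. For $a \leq b$, the \emph{section} $P_a^bX$ is the fiber of $P^bX \to P^{a-1}X$. It is also the cofiber of $P_{b+1}X \to P_aX$, so
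\begin{equation}\label{eq:section}
P_a^bX \text{ is slice} \geq a.
\end{equation}

For a family $\FF$ of subgroups, $E\FF$ is a $G$-CW complex whose $H$-fixed points are contractible for $H \in \FF$ and empty otherwise, and $\EF$ is the cofiber of $E\FF_+ \to S^0$. The spectral sequence $\E = \EF \wedge \SliceSS(X)$ is that of the tower $\EF \wedge P^\bullet X$. Fix $V \in RO(G)$. With $n = |V|+m+s$, we have
\[\E_2(m,s) = \Mpi_{V+m}(\EF \wedge P_n^nX).\]
As for any tower, $\E_r = Z_r/B_r$, where $Z_r \subset \E_2$ consists of the classes that lift to $\EF \wedge P_n^{n+r-2}X$, and $B_r \subset Z_r$ consists of the classes that vanish in $\EF \wedge P_{n-r+2}^nX$. In other words,
\begin{equation}\label{eq:image}
\E_r(m,s) = \im \Bigl( \Mpi_{V+m}(\EF \wedge P_n^{n+r-2}X) \longrightarrow \Mpi_{V+m}(\EF \wedge P_{n-r+2}^nX) \Bigr),
\end{equation}
naturally in $\FF$. This is the definition of the pages in \cite[Section~1.2.2]{Lurie}, up to reindexing; see also \cite[Chapter~XV, \S 7]{CE}. No convergence assumption is involved.

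Now fix families $\FF \subsetneq \FF'$, and let $\varphi \colon \E \to \E' = \EF' \wedge \SliceSS(X)$ be the induced map. Let $C$ be the mapping cone of $E\FF_+ \to E\FF'_+$. The fixed point space $C^H$ is contractible unless $H \in \FF' \setminus \FF$, and the octahedral axiom gives a cofiber sequence
\begin{equation}\label{eq:cofiber}
C \longrightarrow \EF \longrightarrow \EF'.
\end{equation}

\begin{df}\label{df:beta}
The \emph{boundary function} of $\FF \subsetneq \FF'$ and $V$ is
\[\beta(m) = \max_{H \in \FF' \setminus \FF} \bigl( (|H|-1)m + |V^H| \cdot |H| - |V| \bigr).\]
It is a nondecreasing function $\mathbb{Z} \to \mathbb{Z}$.
\end{df}

\begin{lem}\label{lem:vanishing}
If $s > \beta(m)$ and $Y$ is slice $\geq |V|+m+s$, then $\Mpi_{V+j}(C \wedge Y) = 0$ for all $j \leq m$.
\end{lem}

\begin{proof}
The conclusion says that $S^{-V} \wedge C \wedge Y$ is $m$-connected, and this is preserved by homotopy colimits and extensions in $Y$. We may therefore assume that $Y = G_+ \wedge_K S^{k\rho_K}$ with $k|K| \geq |V|+m+s$. The hypothesis $s > \beta(m)$ then gives
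\begin{equation}\label{eq:count}
k|K|/|H| > |V^H| + m \qquad \text{for all } H \in \FF' \setminus \FF.
\end{equation}

Let $J \subset G$ and $j \leq m$. After suspending by $\ell\rho_G$ for a large $\ell$, any given element of $\pi^J_{V+j}(C \wedge Y)$ is represented by a based $J$-map of spaces
\[f \colon S^W \longrightarrow C \wedge A, \qquad W = V+j+\ell\rho_G, \quad A = G_+ \wedge_K S^{(k+\ell[G:K])\rho_K}.\]
The space $A^H$ is a wedge of spheres, one for each $H$-fixed coset in $G/K$, all of dimension $(k|K|+\ell|G|)/|H|$. For $H \in \FF' \setminus \FF$, this dimension exceeds $|W^H| = |V^H|+j+\ell|G|/|H|$ by \eqref{eq:count}. For all other $H$, the space $C^H$ is contractible. In both cases, $(C \wedge A)^H = C^H \wedge A^H$ is $|W^H|$-connected.

A cell $J/H \times D^i$ of $S^W$ has $i \leq |W^H|$, and the obstruction to extending a null-homotopy of $f$ over it lies in $\pi_i\bigl((C \wedge A)^H\bigr) = 0$. Thus $f$ is null.
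\end{proof}

\begin{prop}\label{prop:pages}
For every $r \geq 2$, the map $\varphi \colon \E_r(m,s) \to \E'_r(m,s)$ is
\begin{enumerate}
\item surjective if $s \geq \beta(m-1)$;
\item injective if $s \geq \beta(m)+r-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n = |V|+m+s$. For any $Y$, \eqref{eq:cofiber} gives an exact sequence
\[\Mpi_{V+m}(C \wedge Y) \to \Mpi_{V+m}(\EF \wedge Y) \xrightarrow{\varphi_Y} \Mpi_{V+m}(\EF' \wedge Y) \to \Mpi_{V+m-1}(C \wedge Y).\]

For (1), take $Y = P_n^{n+r-2}X$. By \eqref{eq:section} it is slice $\geq |V|+(m-1)+(s+1)$, and $s+1 > \beta(m-1)$. The last term vanishes by Lemma~\ref{lem:vanishing}, so $\varphi_Y$ is surjective. By \eqref{eq:image}, $\E_r(m,s)$ and $\E'_r(m,s)$ are compatible quotients of the source and target of $\varphi_Y$. Hence $\varphi$ is surjective.

For (2), take $Y = P_{n-r+2}^nX$. It is slice $\geq |V|+m+(s-r+2)$, and $s-r+2 > \beta(m)$. The first term vanishes by Lemma~\ref{lem:vanishing}, so $\varphi_Y$ is injective. By \eqref{eq:image}, $\varphi$ is a restriction of $\varphi_Y$. Hence $\varphi$ is injective.
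\end{proof}

The next definition is \cite[Definition~2.5]{MSZ}, with the line replaced by the graph of a function $L$.

\begin{df}\label{df:iso}
The map $\varphi$ is an \emph{isomorphism of spectral sequences on or above the graph of $L$} if the following hold whenever $s \geq L(m)$:
\begin{enumerate}
\item $\varphi \colon \E_2(m,s) \to \E'_2(m,s)$ is surjective, and it is bijective if $s > L(m)$;
\item for each $r \geq 2$, $\varphi$ carries every nonzero $d_r$-differential with source in $\E_r(m,s)$ to a nonzero $d_r$-differential;
\item for each $r \geq 2$, every nonzero $d_r$-differential with source in $\E'_r(m,s)$ is the image of a nonzero $d_r$-differential of $\E$.
\end{enumerate}
These conditions remain true if $L$ is replaced by a larger function.
\end{df}

\begin{thm}[Comparison Theorem]\label{thm:comparison}
The map $\varphi$ is an isomorphism of spectral sequences on or above the graph of $\beta$.
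\end{thm}

\begin{proof}
Let $s \geq \beta(m)$, so that also $s \geq \beta(m-1)$. Condition (1) is Proposition~\ref{prop:pages} for $r = 2$. For any $r \geq 2$, consider the commutative square
\[\begin{tikzcd}
\E_r(m,s) \ar[r, "d_r"] \ar[d, two heads, "\varphi"'] & \E_r(m-1,s+r) \ar[d, hook, "\varphi"] \\
\E'_r(m,s) \ar[r, "d_r"] & \E'_r(m-1,s+r).
\end{tikzcd}\]
By Proposition~\ref{prop:pages}, the left map is surjective because $s \geq \beta(m-1)$, and the right map is injective because $s+r \geq \beta(m-1)+r-1$. If $d_r x \neq 0$, then $d_r\varphi(x) = \varphi(d_r x) \neq 0$, which is (2). If $d_r x' \neq 0$, choose $x$ with $\varphi(x) = x'$. Then $\varphi(d_r x) = d_r x' \neq 0$, which is (3).
\end{proof}

\begin{rmk}\label{rmk:extra}
The proof of (2) and (3) used only the inequality $s \geq \beta(m-1)$. The differentials therefore correspond in a region that extends one stem further to the right than the region stated in \cite{MSZ}.
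\end{rmk}

\begin{cor}[{\cite[Theorem~B]{MSZ}}]\label{cor:MSZ}
Let $|H|_{\min}$ and $|H|_{\max}$ be the least and greatest orders of subgroups in $\FF' \setminus \FF$. Then $\varphi$ is an isomorphism of spectral sequences on or above the graph of
\[L(m) = \begin{cases}
(|H|_{\max}-1)m + \tau_V(\FF' \setminus \FF) & \text{if } m \geq 0, \\
(|H|_{\min}-1)m + \tau_V(\FF' \setminus \FF) & \text{if } m < 0.
\end{cases}\]
\end{cor}

\begin{proof}
Each term of the maximum that defines $\beta(m)$ is at most $L(m)$.
\end{proof}

\section{The stratification of the slice spectral sequence}\label{sec:stratification}

We now specialize to the families $\FF_{\leq h}$, which are the order families of \cite{UllmanThesis}. Since $\FF_{\leq 0}$ is empty, $\EF_{\leq 0} = S^0$, and the corresponding spectral sequence is $\SliceSS(X)$ itself.

\begin{thm}[Slice Recovery Theorem, {\cite[Theorem~C]{MSZ}}]\label{thm:recovery}
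Let $h \geq 1$ and $V \in RO(G)$. The map $\varphi_h \colon \SliceSS(X) \to \EF_{\leq h} \wedge \SliceSS(X)$ is an isomorphism of spectral sequences on or above the line
\[s = (h-1)(t-s) + \tau_V(\FF_{\leq h})\]
where $t-s \geq 0$, and on or above the line $s = \tau_V(\FF_{\leq h})$ where $t-s < 0$.
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:MSZ} to $\varnothing \subsetneq \FF_{\leq h}$, for which $|H|_{\min} = 1$ and $|H|_{\max} \leq h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The inclusions $\FF_{\leq 0} \subset \cdots \subset \FF_{\leq |G|}$ induce the tower. Its first term is $\SliceSS(X)$. Its last term is zero, because every fixed point space of $\EF_{\leq |G|}$ is contractible. The map $\varphi_0$ is the identity, and the assertion for $h \geq 1$ is Theorem~\ref{thm:recovery}.
\end{proof}

This completes the proof of the main theorem. For connective $X$, Lemma~\ref{lem:vanishing} also gives the upper edge of the cone that the tower stratifies. The lower edge comes from the standard relation between connectivity and slice connectivity \cite[Section~4]{HHR}, whose proof we include.

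\begin{thm}[Positive Cone, {\cite[Theorem~D]{MSZ}}]\label{thm:cone}
Let $X$ be connective, and let $k \geq 0$ be an integer such that $V+k\rho_G$ is an actual representation. If the term $\E_2(m,s)$ of $\SliceSS(X)$ is nonzero, then
\[-|V|-k|G| \;\leq\; s \;\leq\; (|G|-1)m - |V| + |G| \cdot \max_{H \subset G} |V^H|.\]
\end{thm}

\begin{proof}
We first show that $G/K_+ \wedge S^i$ is slice $\geq i$ for all $i \geq 0$, by induction on $|K|$. Let $\bar\rho_K$ be the reduced regular representation, and induce the cofiber sequence
\[S(i\bar\rho_K)_+ \wedge S^i \longrightarrow S^i \longrightarrow S^{i\rho_K}\]
up to $G$. The first term is built from cells $G/K'_+ \wedge S^j$ with $K' \subsetneq K$ and $j \geq i$, and the third is a slice cell of dimension $i|K| \geq i$. The claim follows. Consequently every $i$-connective $G$-spectrum is slice $\geq i$ when $i \geq 0$.

Put $n = |V|+m+s$, and suppose that $\Mpi_{V+m}P_n^nX \neq 0$. Since $X$ is slice $\geq 0$, we have $n \geq 0$. Apply Lemma~\ref{lem:vanishing} to $\varnothing \subsetneq \FF_{\leq |G|}$, for which $C \simeq S^0$. It gives $s \leq \beta(m)$, that is, $n \leq |H|(|V^H|+m)$ for some $H$. As $n \geq 0$, it follows that $n \leq |G|(|V^H|+m)$, which gives the upper bound.

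If the lower bound fails, then $m > n+k|G| \geq 0$. For each $J \subset G$, the spectrum $G/J_+ \wedge S^{V+k\rho_G+m}$ is $m$-connective, hence slice $\geq m$. Smashing with $S^{-k\rho_G}$ takes slice cells to slice cells and lowers their dimension by $k|G|$. So $G/J_+ \wedge S^{V+m}$ is slice $\geq n+1$, and it has no nonzero map to $P_n^nX$. This is a contradiction.
\end{proof}

\section{The case of cyclic \texorpdfstring{$p$}{p}-groups}\label{sec:cyclic}

Let $G = C_{p^d}$, let $h < p^d$ be a power of $p$, and let $\lambda$ be a two-dimensional rotation representation whose kernel has order $h$. Then $S^{\infty\lambda}$ is a model for $\EF_{\leq h}$, and $\varphi_h$ is the map
\[\SliceSS(X) \longrightarrow a_\lambda^{-1}\SliceSS(X)\]
that inverts the Euler class of $\lambda$, as in \cite[Section~4]{MSZ}. On the integer-graded page, $\beta(m) = (h-1)m$ for $m \geq 0$.

By Proposition~\ref{prop:pages}, the two $\E_r$-pages agree in stems $m \geq 0$ and filtrations $s \geq (h-1)m+r-1$. By Remark~\ref{rmk:extra}, the nonzero differentials correspond whenever they start in a stem $m \geq 1$ and a filtration $s \geq (h-1)(m-1)$. For example, let $G = C_4$ and $h = 2$, so that $\lambda$ is twice the sign representation $\sigma$. Then $a_\sigma^{-1}\SliceSS(X)$ detects every slice differential that starts in a positive stem on or above the line $s = (t-s)-1$.

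\end{document}
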